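# Sharp small-time bounds for Lévy heat kernels beyond the one-jump regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaleta and Sztonyk characterised the bound $p_t(x)\asymp h(t)^{-d}\wedge tg(x)$ by two conditions, for symmetric Lévy densities $g$ with a monotone radial profile. We characterise this bound for arbitrary Lévy densities of infinite mass. We also prove a two-sided estimate, sharp up to multiplicative constants, that requires neither of the two conditions. It settles two problems left open by Kaleta and Sztonyk: high intensity of small jumps, and tails $e^{-m|x|}|x|^{-\delta}$ with $\delta\le (d+1)/2$.

## 1. Setting and results

Let $X$ be a Lévy process in $\mathbb R^d$ with $\mathbb Ee^{i\xi\cdot X_t}=e^{-t\Phi(\xi)}$, where
$$\Phi(\xi)=-i\xi\cdot b+\int\big(1-e^{i\xi\cdot y}+i\xi\cdot y\,1_{|y|<1}\big)g(y)\,dy .$$
Here $g:\mathbb R^d\setminus\{0\}\to[0,\infty)$ is Borel, $\int(1\wedge|y|^2)g<\infty$ and $\int g=\infty$. We write $p_t$ for the continuous density of $X_t$, when it exists, and $B$ for the open unit ball. Put
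$$H(r)=\int\Big(1\wedge\frac{|y|^2}{r^2}\Big)g(y)\,dy,\qquad b_r=b+\int y\,(1_{|y|<r}-1_{|y|<1})g(y)\,dy,\qquad g_r=g1_{|y|\ge r}.$$
Define $h=h(t)$ by $tH(h)=1$, and let
$$\Sigma_t=t\int_{|y|<h}yy^{\mathsf T}g(y)\,dy .$$
The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants independent of $t$ and $x$. No constants are hidden inside exponentials or arguments.

### Previous results

The main theorem of Kaleta and Sztonyk [KS17] assumes that $g$ is symmetric and comparable to a positive nonincreasing radial function. It states that
$$p_t(x+tb_h)\asymp h^{-d}\wedge tg(x)\tag{1}$$
holds for small $t$ and all $x$ if and only if

- **(a)** $g_1*g_1(x)\le Cg(x)$ for $|x|\ge1$, and
- **(b)** $g(x)\asymp|x|^{-d}H(|x|)$ for $0<|x|\le1$.

(They use the comparable function $\sup_{|\xi|\le1/r}\operatorname{Re}\Phi(\xi)$ in place of $H(r)$, and write (1) in two pieces. See their Proposition 1.)

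To my knowledge, the best further results are the following.

*Without symmetry.* Grzywny and Szczypkowski [GS21] prove (1) under scaling conditions. Kaleta and Sztonyk [KS19] obtain spatial asymptotics under a strengthened form of (a). Both papers retain a monotone radial profile. The on-diagonal bound alone is characterised for all Lévy processes in [GS20].

*When (b) fails.* The case $g(x)\asymp|x|^{-d-2}\log^{-2}(1+1/|x|)$ near $0$ is posed as open in [KS17, Example 1]. Mimica [M] and Bae, Kang, Kim and Lee [BKKL] obtained two-sided bounds in symmetric settings; see also [Sz]. Their upper and lower bounds have different constants in the exponential term, so they are not comparable to each other.

*When (a) fails.* For tails $e^{-m|x|}|x|^{-\delta}$, condition (a) holds exactly when $\delta>(d+1)/2$. The remaining case is posed as open in [KS17, Example 5]. Baraniewicz and Kaleta [BK] study compound Poisson densities with $\rho=(d+1)/2-\delta>0$. They obtain sharp bounds for the exact density $e^{-m|x|}|x|^{-\delta}$ when $d=1$. For $d\ge2$ their correction factors are $\exp(c(t|x|^\rho)^{1/(1+\rho_i)})$, with different constants and different $\rho_i$ on the two sides. They conjecture that $\rho_i=\rho$ is correct. They do not treat $\rho=0$.

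### New results

We use three regularity conditions.

- **(S)** For some $\alpha>0$, $H(\lambda r)\ge c\lambda^{-\alpha}H(r)$ for $0<\lambda,r\le1$.
- **(R$_0$)** $g(y)\le Cg(x)$ whenever $0<|x|\le1$ and $|y|\ge|x|/2$.
- **(R$_\infty$)** $g(y)\le Cg(x)$ whenever $|x|\ge1$ and $|y-x|\le1/2$.

**Theorem A.** Assume (S), (R$_0$) and (R$_\infty$), and let $r_0\ge1$. For $0<t\le1/H(r_0)$ and $x\ne0$,
$$p_t(x+tb_h)\asymp h^{-d}\exp\Big(-\frac12\,x\cdot\Sigma_t^{-1}x\Big)+\big(h^{-d}\wedge tg(x)\big)+\sum_{n\ge2}\frac{t^n}{n!}\,g_{r_0}^{*n}(x).\tag{2}$$

Since $H(\infty)=0$, this covers every bounded time interval.

**Theorem B.** With no further assumption on $g$, the following are equivalent.

1. There are $T>0$ and vectors $a_t$ such that, for $0<t\le T$, the density $p_t$ exists and $p_t(x+a_t)\asymp h^{-d}\wedge tg(x)$ for all $x\neq0$.
2. Conditions (a), (b) and (R$_\infty$) hold.

In that case (1) holds on every bounded time interval.

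For a monotone radial profile, (a) implies (R$_\infty$) by [KS17, Lemmas 1 and 3]. So Theorem B contains the theorem of Kaleta and Sztonyk. It also covers densities with no radial profile, such as $|x|^{-d-\alpha}e^{-k(x)}$ with $0<\alpha<2$ and $k\ge0$ any sublinear function.

In general (R$_\infty$) cannot be omitted. Take $g=|x|^{-d-1}(1+k)$, where $0\le k\in L^2$ is essentially unbounded and vanishes for $|x|\le1$. Then (b) holds, (a) follows from the Cauchy–Schwarz inequality, and (R$_\infty$) fails.

The next theorem evaluates the series in (2) for exponential tails.

**Theorem C.** Assume (S), (R$_0$) and
$$g(x)\asymp e^{-m|x|}|x|^{-(d+1)/2}\varphi(|x|),\qquad|x|\ge1.\tag{3}$$
Here $m>0$, and $\varphi$ is positive and continuous, with
$$c\lambda^{-a}\le\varphi(\lambda r)/\varphi(r)\le C\lambda^{a'}\qquad(\lambda,r\ge1)$$
for some $0\le a<\frac12$ and $a'\ge0$. Put
$$N=t\varphi(|x|),\qquad \mathcal C_t(x)=\inf_{|\theta|<m}e^{-\theta\cdot x}\,\mathbb Ee^{\theta\cdot X_t},$$
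and let $\ell\ge1$ solve $t\ell\varphi(\ell)=|x|$. For every $T$ there is $R$ such that, for $t\le T$ and $|x|\ge R$,
$$p_t(x)\asymp \mathcal C_t(x)\,|x|^{-(d+1)/2}\times\begin{cases}N,&N\le1,\\ (|x|/\ell)^{1/2},&N\ge1.\end{cases}\tag{4}$$
Moreover, for every fixed $N_0$, in the range $N\le N_0$ we have
$$p_t(x)\asymp tg(x)\exp\Big(t\int_{1\le|y|\le|x|}e^{m\,x\cdot y/|x|}g(y)\,dy\Big).\tag{5}$$

**Corollary D.** Assume (S), (R$_0$) and $g(x)\asymp e^{-m|x|}|x|^{-\delta}$ for $|x|\ge1$. Let $\rho=(d+1)/2-\delta\ge0$ and $N=t|x|^\rho$. The following hold for $t\le T$ and $|x|\ge R$.

(i) If $\rho>0$ and $N\ge1$, then
$$c\exp\big(cN^{1/(1+\rho)}\big)\le e^{m|x|}|x|^{(d+1)/2}p_t(x)\le C\exp\big(CN^{1/(1+\rho)}\big).$$

For (ii) and (iii), suppose also that $g(x)=A_0e^{-m|x|}|x|^{-\delta}(1+O(1/|x|))$, and put $c_*=A_0(2\pi/m)^{(d-1)/2}$.

(ii) If $\rho=0$, then $p_t(x)\asymp t\,g(x)\,|x|^{c_*t}$.

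(iii) If $0<\rho<1$, then
$$p_t(x)\asymp tg(x)\,(1+N)^{-\frac{1+2\rho}{2+2\rho}}\exp\Big(\frac{1+\rho}{\rho}\big(c_*\Gamma(1+\rho)N\big)^{\frac1{1+\rho}}\Big).$$

The proof of (i) applies to the compound Poisson series itself. It therefore confirms the exponent conjectured in [BK], for bounded intensity and large $|x|$.

**Corollary E.** Let $g(x)=|x|^{-d-2}\log^{-2}(1+1/|x|)$ for $|x|\le1$, and assume (R$_\infty$) and $b=0$. Put $\lambda_t=\log(1/t)$. For small $t$ and $0<|x|\le1$,
$$p_t(x)\asymp\Big(\frac{\lambda_t}t\Big)^{d/2}\exp\Big(-\frac{\lambda_t|x|^2}{4|B|\,t}\Big)+\min\Big\{\Big(\frac{\lambda_t}t\Big)^{d/2},\,tg(x)\Big\}.$$

If $g$ is only comparable to this function, Theorem A still gives the sharp estimate. Theorem A does not cover superexponential tails or slowly varying exponents.

**Methods and credit.** Splitting the jumps at size $h(t)$ is standard and is used in [KS17]. Exponential tilting followed by a local limit theorem is Cramér's method. The form "Gaussian plus one jump" and truncation at the largest jump come from the theory of heavy-tailed random walks [N]. The parabolic scaling in Section 5 underlies [KS17, Proposition 2] and [BK]. Apart from textbook facts, the proofs of Theorems A–C use one external result, from [GS20], which is stated in Section 4.

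## 2. The small jumps

Let $K(r)=r^{-2}\int_{|y|<r}|y|^2g$. The function $H$ decreases continuously and strictly from $\infty$ to $0$. Also $r^2H(r)$ is nondecreasing, and $H'(r)=-2K(r)/r$.

Iterating (R$_0$) gives $\kappa>0$ such that
$$g(y)\le C_R(1+|x|/|y|)^\kappa g(x),\qquad 0<|x|\le R,\ y\ne0,\tag{6}$$
with $R=1$. If (R$_\infty$) also holds, then (6) extends to every $R$. In that case $g$ is bounded outside every neighbourhood of $0$, and bounded below on bounded sets.

Put $\bar g=g_1+1_B$. Under (R$_0$) and (R$_\infty$), iteration gives $M>0$ such that $f=\bar g$ satisfies
$$f(x+y)\le Ce^{M|y|}f(x),\qquad x,y\in\mathbb R^d.\tag{7}$$
In particular $\bar g(x)\ge ce^{-M|x|}$.

By (6), (7) and the monotonicity of $r^2H(r)$, the hypotheses of Theorem A pass to $X/r_0$. Both sides of (2) transform in the same way under this dilation. We therefore take $r_0=1$. Then
$$h\le1,\qquad h^2\le H(1)\,t\le 1.$$

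Set
$$G(y)=th^dg(hy),\qquad\eta=G(e_1),\qquad\Sigma=h^{-2}\Sigma_t,\qquad Q(z)=z\cdot\Sigma^{-1}z,$$
where $e_1$ is the first coordinate vector. We have $\int(1\wedge|y|^2)G=1$. By (R$_0$), $G\asymp\eta$ on $\{1/2\le|y|\le1\}$, so $\eta\le C$.

Let $Y$ be the centred random vector with
$$\log\mathbb Ee^{\zeta\cdot Y}=\Lambda(\zeta):=\int_B(e^{\zeta\cdot y}-1-\zeta\cdot y)G(y)\,dy,\qquad\zeta\in\mathbb C^d.$$
Its covariance matrix is $\Sigma$, and $\mathbb E|Y|^2\le1$.

**Lemma 1.** Assume (S) and (R$_0$). Then $cI\le\Sigma\le I$, and $Y$ has a continuous density $q$. Uniformly in $t$ and $z$,
$$q(z)\le C_ke^{-k|z|}\quad\text{for every }k>0,\tag{8}$$
$$q(z)+\eta e^{-|z|}\asymp e^{-Q(z)/2}+\eta e^{-|z|}.\tag{9}$$

*Proof.* We have $H(\lambda r)\le\lambda^{-2}K(r)+H(r)$. With a small fixed $\lambda$, (S) then gives $K(r)\ge cH(r)$ for $r\le1$. By (R$_0$), $G$ is comparable on $B$ to a radial function. Hence, for $s\le1$,
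$$\int_{|y|<s}(\xi\cdot y)^2G(y)\,dy\ge c|\xi|^2s^2\,tH(hs)\ge c|\xi|^2s^{2-\alpha}.$$
Taking $s=1$ gives $\Sigma\ge cI$.

For $|\xi|\ge1$ take $s=1/|\xi|$. Restricting to the half-space $\theta\cdot y\ge0$ and using $G(y)\asymp G(-y)$, we get, for every $\theta\in\mathbb R^d$,
$$\int_B(1-\cos\xi\cdot y)e^{\theta\cdot y}G\,dy\ge c\int_B(1-\cos\xi\cdot y)G\,dy\ge c|\xi|^\alpha .$$
Thus $|e^{\Lambda(\theta+i\xi)-\Lambda(\theta)}|\le Ce^{-c|\xi|^\alpha}$ for all $\theta$ and $\xi$. Fourier inversion gives
$$q(z)=(2\pi)^{-d}\int e^{\Lambda(\theta+i\xi)-(\theta+i\xi)\cdot z}\,d\xi\le Ce^{\Lambda(\theta)-\theta\cdot z}.\tag{10}$$
Taking $\theta=kz/|z|$ proves (8).

Estimate (8) implies (9) when $\eta$ is bounded below. So it suffices to prove (9) for small $\eta$. By (6), with $s=\eta^{1/(1+\kappa)}$,
$$\int_B|y|^3G\le s+C\eta s^{-\kappa}\le C\eta^{1/(1+\kappa)}.$$
Taylor's formula therefore gives
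$$\big|\Lambda(\zeta)-\tfrac12\zeta\cdot\Sigma\zeta\big|\le C|\zeta|^3e^{|\operatorname{Re}\zeta|}\eta^{1/(1+\kappa)}.\tag{11}$$
Put $A=(\log(1/\eta))^{2/3}$.

If $|z|\le A$, take $\theta=\Sigma^{-1}z$, so that $|\theta|\le CA$. By (11), the exponent in the integral in (10) equals
$$-\tfrac12Q(z)-\tfrac12\xi\cdot\Sigma\xi+o(1)(1+|\xi|)^3,$$
uniformly as $\eta\to0$. After multiplication by $e^{Q(z)/2}$, the integrand is dominated by $Ce^{-c|\xi|^\alpha}$. Hence
$$e^{Q(z)/2}q(z)=(2\pi)^{-d/2}(\det\Sigma)^{-1/2}+o(1)\asymp1.$$

If $|z|\ge A$, take $\theta=Az/|z|$. By (10) and (11), $q(z)\le Ce^{A^2/2-A|z|}\le Ce^{-A|z|/2}$. Also $e^{-Q(z)/2}\le e^{-A|z|/2}$. For $A\ge16$,
$$A|z|/2\ge|z|+A^2/4\ge|z|+\log(1/\eta).$$
So both $q(z)$ and $e^{-Q(z)/2}$ are at most $C\eta e^{-|z|}$. ∎

## 3. Proof of Theorem A

We use the following observation repeatedly. A convolution of $k$ nonnegative functions at $x$ is an integral over $y_1+\dots+y_k=x$. Any $k-1$ of the variables can serve as coordinates, and at least one variable has norm at least $|x|/k$.

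### Step 1: $|x|\le R$, for any fixed $R\ge14$

Let $G_1=G1_{B^c}$, so that $\int G_1\le1$. Then
$$\tilde p(z):=h^dp_t(hz+tb_h)=e^{-\int G_1}\big(q(z)+u(z)\big),\qquad u=\sum_{n\ge1}\frac{q*G_1^{*n}}{n!}.$$
This function is bounded and continuous. By (6),
$$G_1\le C\eta,\qquad G(z)\ge c\eta|z|^{-\kappa}\quad(1\le|z|\le R/h).\tag{12}$$
Also $\mathbb P(|Y|\le2)\ge3/4$. We claim that
$$\tilde p(z)\asymp e^{-Q(z)/2}+(1\wedge G(z)),\qquad 0<|z|\le R/h.\tag{13}$$

*The case $|z|\le4$.* Integrating over $7\le|y|\le8$ shows that $G_1*G_1(w)\ge c\eta^2$ for $|w|\le6$. Hence $u(z)\ge c\eta^2$. By (9), $q(z)+\eta\ge c$, so $\tilde p(z)\ge c$. Since $\tilde p\le\sup q\le C$, both sides of (13) are comparable to $1$.

*The case $4\le|z|\le R/h$.* By (6), $G_1(z-w)\ge cG(z)$ for $|w|\le2$. Hence $u(z)\ge cG(z)$.

For the upper bound, split $q*G_1^{*n}(z)$ according to which variable has norm at least $|z|/(n+1)$.

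- If it is the argument of a factor $G_1$, that factor is at most $C(n+2)^\kappa G(z)$ by (6). The other factors integrate to at most $1$.
- If it is the argument of $q$, bound one factor $G_1$ by $C\eta$ and integrate the others. By (8) and (12), the contribution is at most
$$C\eta\,\mathbb P\big(|Y|\ge|z|/(n+1)\big)\le C\eta(n+1)^\kappa|z|^{-\kappa}\le C(n+1)^\kappa G(z).$$

Summing over $n$ gives $u(z)\asymp G(z)$. By (12), $\eta e^{-|z|}\le CG(z)\le C'$. Now (9) gives (13).

The series in (2) is at most $Ct^2$, because $g_1$ is bounded and integrable. On the other hand, $h^{-d}\wedge tg(x)\ge ct$ for $|x|\le R$. So (13) proves (2) in this range.

### Step 2: large $|x|$

Put
$$V_t=\sum_{n\ge1}\frac{t^n}{n!}g_1^{*n},\qquad\bar V_t=V_t+t1_B.$$
We first show that $\bar V_t$ satisfies (7), uniformly in $t$.

The set $\{y:2\le|y|\le5,\ |x-y|\ge1\}$ has measure bounded below. Integrating over it gives $g_1*g_1(x)\ge c\bar g(x)$. Also, by (7),
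$$\bar g*\bar g=g_1*g_1+1_B*(g_1+\bar g)\le g_1*g_1+C\bar g .$$
So $g_1^{*2}\asymp\bar g^{*2}$. Convolution with a positive measure preserves (7), with the same constants. Therefore $\bar g$ and all $g_1^{*n}$ with $n\ge2$ satisfy (7) with common constants, and so does $\bar V_t$.

Let $W$ be the sum of $hY$ and an independent compound Poisson vector with intensity $\beta=tg1_{h\le|y|<1}$. Since $\int\beta\le1$, (8) gives $\mathbb Ee^{M|W|}\le C$. The density $w$ of $W$ satisfies
$$w\le\sum_{n\ge0}q_h*\beta^{*n}/n!,\qquad q_h=h^{-d}q(\cdot/h).$$

By (8), $e^{M|y|}q_h(y)\le Ch^{-d}e^{-|y|/h}$. Both $e^{M|y|}q_h(y)$ and $e^{M|y|}\beta(y)$ therefore have bounded integrals. For $|y|\ge1/(n+1)$, both are at most $C(n+2)^{\kappa+d+2}t$, by $h^2\le Ct$ and (6). Hence, for $|x|\ge1$,
$$e^{M|x|}w(x)\le t\sum_{n\ge0}\frac{C^{n+1}(n+2)^{\kappa+d+3}}{n!}\le Ct .$$
Thus $w(x)\le Ctg(x)\le CV_t(x)$ for $|x|\ge1$.

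Now
$$p_t(x+tb_h)=e^{-t\int g_1}\big(w(x)+\mathbb EV_t(x-W)\big).$$
Fix $R\ge14$ such that $\mathbb P(|W|\le R-1)\ge1/2$ for all $t$. For $|x|\ge R$, property (7) of $\bar V_t$ gives
$$cV_t(x)\le\mathbb EV_t(x-W)\le C\,\mathbb Ee^{M|W|}\,V_t(x).$$
Consequently
$$p_t(x+tb_h)\asymp V_t(x),\qquad|x|\ge R.\tag{14}$$

Finally, for $|x|\ge1$ and $h$ in any bounded range, $h^{-d}\wedge tg(x)\asymp tg(x)$ and
$$h^{-d}e^{-x\cdot\Sigma_t^{-1}x/2}\le h^{-d}e^{-|x|^2/(2h^2)}\le Ch^2e^{-M|x|}\le Ctg(x).\tag{15}$$
So the right side of (2) is also comparable to $V_t(x)$. ∎

## 4. Proof of Theorem B

Note first that (b) implies (R$_0$) if $g$ is bounded on $\{|y|\ge1\}$. This is because $r^{-d}H(r)$ is decreasing and $H(r/2)\le4H(r)$.

### Sufficiency

Assume (a), (b) and (R$_\infty$). Integrating (b) over $r/2<|y|<r$ gives $K(r)\ge cH(r)$ for $r\le1$. So $(\log H)'(r)\le-2c/r$, and (S) follows.

For $|y|\ge3/2$, averaging (R$_\infty$) over $x\in B(y,1/2)$ gives $g(y)\le C\int g_1$. For $1\le|y|\le3/2$ we have $g(y)\le Cg(y/|y|)\le C$. Thus (R$_0$) holds, and Theorem A applies for every $r_0\ge1$.

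Condition (a) and the boundedness of $g_1*g_1$ give $\bar g^{*2}\asymp g_1^{*2}\le C\bar g$. Hence $g_{r_0}^{*n}\le C^n\bar g$. The series in (2) is therefore at most $Ct\bar g(x)\le C(h^{-d}\wedge tg(x))$.

The Gaussian term in (2) is at most $h^{-d}$. It is also at most $Ctg(x)$. For $|x|\ge1$ this is (15). For $|x|\le1$ it follows from
$$tg(x)\ge c|x|^{-d}\frac{H(|x|)}{H(h)}\ge ch^{-d}\Big(1\wedge\frac h{|x|}\Big)^{d+2}.$$
So (2) reduces to (1).

### Necessity

We use the following result, which is the implication (C1)⇒(C3) of [GS20, Theorem 3.1] written in terms of $H$.

> If $\sup_xp_t(x)\le Ch(t)^{-d}$ for small $t$, then (S) holds, and $\operatorname{Re}\Phi(\xi)\ge cH(1/|\xi|)$ for large $|\xi|$.

Assume statement 1. After decreasing $T$, we have $h(T)\le1$ and $t\operatorname{Re}\Phi(\xi)\ge c(h|\xi|)^\alpha$ for $t\le T$ and $|\xi|\ge1/h$. Fourier inversion gives $|\nabla p_t|\le Ch^{-d-1}$. Together with the assumed two-sided bound, this gives $\varepsilon\in(0,1/2)$ such that, for $t\le T$,
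$$tg(x)\ge h^{-d}\quad\Longrightarrow\quad tg(y)\ge ch^{-d}\ \text{ for all }y\in B(x,\varepsilon h)\setminus\{0\}.\tag{16}$$

*Lower bound in (b).* Since $\int g=\infty$, the function $g$ is unbounded in every neighbourhood of $0$. So (16) applies at points arbitrarily close to $0$. It gives $g(y)\ge ch^{-d}H(h)$ for $|y|=\varepsilon h/2$. Varying $t$, we obtain
$$g(y)\ge c|y|^{-d}H(|y|),\qquad0<|y|\le r_1:=\varepsilon h(T)/2 .$$

*Upper bound in (b).* Let $x\neq0$ and $r=|x|\wedge r_1$. Suppose that $g(x)>r^{-d}H(r)$. Then $g(x)=h^{-d}H(h)$ for some $h=h(t)<r$. By (16) and (S),
$$c\le t\int_{B(x,\varepsilon h)}g\le\frac{H(r/2)}{H(h)}\le C(h/r)^\alpha .$$
So $h\ge cr$. In all cases, therefore, $g(x)\le Cr^{-d}H(r)$. In particular, $g$ is bounded away from the origin.

*Positivity.* Since $g\ge c1_{B(0,r_1)}$, we can split off a compound Poisson part of $X_t$ whose jumps are uniform on this ball. Thus, for fixed $t$, there is a probability measure $\pi_0$ with
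$$p_t\ge c_n1_{B(0,r_1)}^{*n}*\pi_0,\qquad c_n>0,\ n\ge2.$$
So $p_t>0$ everywhere. By continuity and statement 1, $g$ is bounded below on bounded sets. This completes the proof of (b), and (R$_0$) follows.

*Proof of (a) and (R$_\infty$).* Fix $s=T/2$. The bounds just proved give
$$p_s(\cdot+a_s)\asymp\bar g\asymp p_{2s}(\cdot+a_{2s}).$$
Let $u=p_s(\cdot+a_{2s}-a_s)$. This function is positive and continuous, and the semigroup property gives $u*u\asymp u$.

It follows that $u^{*n}\le C^nu$. Take $n=\lceil|x|\rceil+1$ and restrict the partial sums in $u^{*n}(x)$ to the balls $B(kx/n,1/2)$. All increments then have norm at most $2$, so $u^{*n}(x)\ge c^n$. Hence $u(x)\ge ce^{-M'|x|}$ for some $M'$.

Write $u=v*\pi$, where $v=h(s)^{-d}q(\cdot/h(s))$ and $\pi$ is a probability measure. By (8) and the lower bound on $u$, for $|z|\le1$,
$$v(x+z)\le Ce^{-M'|x|}\le C(u*v)(x).$$
Convolving with $\pi$ gives
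$$u(x+z)\le C(u*u)(x)\le Cu(x),\qquad|z|\le1 .$$
So $u$ is comparable to each fixed translate of itself, and hence $u\asymp\bar g$. The last display now gives (R$_\infty$), and $u*u\le Cu$ gives (a). ∎

## 5. Proof of Theorem C

Conditions (3) and (R$_0$) imply (R$_\infty$). After a dilation we may assume $h(T)\le1$. Then $|tb_h|\le T|b|+1$. By (14) and property (7) of $\bar V_t$, we have $p_t(x)\asymp V_t(x)$ for large $|x|$. It remains to estimate $V_t$, and for this we use only (3).

For $|\theta|<m$ put
$$L(\theta)=\int e^{\theta\cdot y}g_1(y)\,dy,\qquad F(\theta)=tL(\theta)-\theta\cdot x .$$
Since $\log\mathbb Ee^{\theta\cdot X_t}=tL(\theta)+O(1)$ uniformly, we have $\mathcal C_t(x)\asymp e^{\inf F}$.

For integrable $\beta\ge0$, let
$$\Pi_\beta=e^{-\int\beta}\sum_{n\ge1}\beta^{*n}/n!.$$
This is the density of the absolutely continuous part of the compound Poisson law with intensity $\beta$. With $\gamma(y)=te^{\theta\cdot y}g_1(y)$, we have the identity
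$$V_t(x)=e^{F(\theta)}\,\Pi_\gamma(x).\tag{17}$$

### 5.1. The tilted intensity

Write $\theta=(m-1/s)\mathbf e$, with $|\mathbf e|=1$ and $s\ge s_0:=\max(2,2/m)$. Let $D$ be the linear map that divides the $\mathbf e$-component by $s$ and the orthogonal component by $\sqrt s$. Put
$$\Delta=\det D=s^{-(d+1)/2},\qquad\sigma=t\varphi(s).$$
Note that $|y|\le s|Dy|$.

**Lemma 2.** Uniformly in $t$, $s$, $\mathbf e$ and $0<\varepsilon\le1$,
$$\int|Dy|^j\gamma\le C\sigma\ \ (j=1,2,3),\qquad\int_{|y|<\varepsilon s}|Dy|\,\gamma\le C\sigma\varepsilon^{1/2-a},\qquad\int_{|y|\ge\varepsilon s}\gamma\le C_\varepsilon\sigma,\tag{18}$$
$$\sup_{|y|\ge\varepsilon s}\gamma(y)\le C\varepsilon^{-(d+2)/2}\sigma\Delta,\tag{19}$$
$$|Dy-\mathbf e|\le\tfrac12\quad\Longrightarrow\quad|y|\ge s/2,\quad m|y|-\theta\cdot y\le C,\quad\gamma(y)\ge c\sigma\Delta.\tag{20}$$

*Proof.* For $y=r\omega$ with $r\ge1$ and $|\omega|=1$,
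$$\gamma(y)\asymp t\varphi(r)r^{-(d+1)/2}\exp\big(-r/s-\tfrac12|\theta|\,r|\omega-\mathbf e|^2\big).$$
Also $t\varphi(r)\le C\sigma\max\{(r/s)^{-a},(r/s)^{a'}\}$. These two bounds give (19).

Next, $|Dy|\le r/s+r|\omega-\mathbf e|/\sqrt s$. Since $|\theta|\ge m/2$,
$$\int_{S^{d-1}}|\omega-\mathbf e|^je^{-|\theta|r|\omega-\mathbf e|^2/2}\,d\omega\le Cr^{-(d-1+j)/2}.$$
(For $d=1$ the integral is a sum of two terms.) Hence, for $j=0,\dots,3$ and any interval $I\subset[1,\infty)$,
$$\int_{|y|\in I}|Dy|^j\gamma\le Ct\int_I\Big(\frac rs+\sqrt{\frac rs}\Big)^j\varphi(r)e^{-r/s}\,\frac{dr}r.\tag{21}$$
Since $a<1/2$, this gives (18).

For (20), write $y=y_1\mathbf e+y'$ with $y'\perp \mathbf e$. Then $s/2\le y_1\le3s/2$ and $|y'|\le\sqrt s/2$, so $|y|-y_1\le1/4$. Therefore
$$m|y|-\theta\cdot y=m(|y|-y_1)+y_1/s\le C,$$
and (3) gives the lower bound on $\gamma$. ∎

**Lemma 3.** For each $c_0>0$ there is $C$ such that
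$$\Pi_\beta(x)\le C\sigma\Delta\qquad\text{whenever }0\le\beta\le\gamma\text{ and }|x|\ge c_0s(1+\sigma).$$

*Proof.* Let $S$ be compound Poisson with intensity $\beta$. Let $J$ be the largest norm of its jumps, with $J=0$ if there are none. Singling out a variable of largest norm in $\beta^{*n}(x)$ gives
$$\Pi_\beta(x)\le\mathbb E\big[\beta(x-S);\ J\le|x-S|\big].$$

Let $\varepsilon\le1\wedge(c_0/2)$. On the event $J\le|x-S|<\varepsilon s$, the jumps smaller than $\varepsilon s$ have norms summing to at least $|x|/2$. Apply the exponential Chebyshev inequality with parameter $1/(\varepsilon s)$. Using $e^u-1\le2u$ on $[0,1]$ and (18), the probability of this event is at most
$$\exp\Big(-\frac{|x|}{2\varepsilon s}+\frac2{\varepsilon s}\int_{|y|<\varepsilon s}|y|\gamma\Big)\le\exp\Big(-\frac{c_0(1+\sigma)/2-C\sigma\varepsilon^{1/2-a}}\varepsilon\Big).$$
This is at most $e^{-c_0/(2\varepsilon)}$ for $\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is a small constant depending on $c_0$.

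Put $\varepsilon_j=2^{-j}\varepsilon_0$. Split the expectation into the region $|x-S|\ge\varepsilon_0s$ and the shells $\varepsilon_{j+1}s\le|x-S|<\varepsilon_js$. By (19),
$$\Pi_\beta(x)\le C\sigma\Delta\Big(\varepsilon_0^{-(d+2)/2}+\sum_{j\ge0}\varepsilon_j^{-(d+2)/2}e^{-c_0/(2\varepsilon_j)}\Big)\le C\sigma\Delta.\qquad∎$$

### 5.2. The range $N\le N_0$

Here $N_0$ is arbitrary, and constants may depend on it. Take $s=|x|\ge s_0$ and $\mathbf e=x/|x|$. Then $\sigma=N$ and $Dx=\mathbf e$. Lemma 3, with $c_0=1/(1+N_0)$, gives $\Pi_\gamma(x)\le CN\Delta$.

For the lower bound, write $\gamma=\gamma'+\gamma''$ with $\gamma'=\gamma1_{|y|<\varepsilon s}$. By (18), we can fix $\varepsilon\le1/2$ so that $\int|Dy|\gamma'\le1/4$. Then $\int\gamma''\le C$.

Let $S'$ be compound Poisson with intensity $\gamma'$. Markov's inequality gives $\mathbb P(|DS'|\le1/2)\ge1/2$. Keeping only the terms with exactly one jump from $\gamma''$, and using (20),
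$$\Pi_\gamma(x)\ge e^{-\int\gamma''}\,\mathbb E\gamma''(x-S')\ge cN\Delta .$$
By (17), we conclude that
$$V_t(x)\asymp e^{F(\theta)}N|x|^{-(d+1)/2}\asymp tg(x)e^{tL(\theta)}.\tag{22}$$

For $|y|\le s$ we have $|e^{\mathbf e\cdot y/s}-1|\le C|Dy|$. So (18) gives
$$\Big|tL(\theta)-t\int_{1\le|y|\le s}e^{m\mathbf e\cdot y}g(y)\,dy\Big|\le C\int|Dy|\gamma+\int_{|y|>s}\gamma\le C.$$
This proves (5).

It remains to compare $F(\theta)$ with $\inf F$. Let $v=x-\int y\gamma'(y)\,dy$, so that $|Dv-\mathbf e|\le1/4$. Let $|\theta'|<m$. Use $e^u-1\ge u$ against $\gamma'$, and $e^u-1\ge-1$ against $\gamma''$. By (20),
$$\begin{aligned}F(\theta')-F(\theta)&=\int\big(e^{(\theta'-\theta)\cdot y}-1\big)\gamma-(\theta'-\theta)\cdot x\\&\ge-\int\gamma''-(\theta'-\theta)\cdot v\\&\ge-C-(m|v|-\theta\cdot v)\ge-C'.\end{aligned}$$
Therefore $e^{F(\theta)}\asymp\mathcal C_t(x)$.

The function $r\varphi(r)$ satisfies lower scaling with exponent $1-a>0$. So comparable values of this function have comparable arguments. In particular $\ell\asymp|x|$ when $1\le N\le N_0$. Thus (22) proves (4) for all $N\le N_0$.

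### 5.3. Large $N$

*The saddle point.* By (18), $t|\nabla L(\theta)|\le Cs\sigma$. By (20), and since $e^{\theta\cdot y}\le1$ where $\mathbf e\cdot y<0$,
$$t\,\mathbf e\cdot\nabla L(\theta)\ge cs\sigma-t\int|y|g_1 .$$
Since $s\varphi(s)\to\infty$, there is $s_1\ge s_0$ such that
$$\mathbf e\cdot\nabla L(\theta)\asymp|\nabla L(\theta)|\asymp s\varphi(s),\qquad s\ge s_1.$$
So $F$ increases radially near the boundary of the ball $\{|\theta|<m\}$. It therefore attains its infimum at an interior point $\theta$, and there
$$x=t\nabla L(\theta)=\int y\,\gamma(y)\,dy.$$

The gradient $\nabla L$ is bounded on $\{|\theta|\le m-1/s_1\}$, and $|x|/t\ge R/T$. For $R$ large, the minimiser therefore has $s\ge s_1$. Consequently
$$|x|\asymp s\sigma,\qquad s\asymp\ell,\qquad N\le C\max(\sigma^{1-a},\sigma^{1+a'}).\tag{23}$$
In particular $\sigma\to\infty$ uniformly as $N\to\infty$.

*A local limit theorem.* Put $\mu(w)=\Delta^{-1}\gamma(D^{-1}w)$ and $z=Dx$. Then $z=\int w\mu(w)\,dw$ and $\Pi_\gamma(x)=\Delta\,\Pi_\mu(z)$.

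By (20), $\mu\ge c\sigma$ on $B(\mathbf e,1/2)$. Together with (18), this gives
$$cI\le\Xi:=\sigma^{-1}\int ww^{\mathsf T}\mu\le CI,\qquad\int|w|^3\mu\le C\sigma .$$

Fix a smooth probability density supported in $B(0,1/2)$, and let $\chi$ be its translate by $\mathbf e$. Write $\mu=\tau\chi+\mu'$, with $\tau=c_1\sigma$ and $\mu'\ge0$. Let $P'$ be the compound Poisson law with intensity $\mu'$. Then, pointwise,
$$\Pi_\mu=e^{-\tau}\Pi_{\mu'}+U,\qquad U=\Pi_{\tau\chi}*P'.$$
For $\sigma\ge1$, Lemma 3 and (23) give $\Pi_{\mu'}(z)\le C\sigma$. So the first term at $z$ is $O(\sigma e^{-c_1\sigma})$.

The function $U$ is continuous. With $\psi(\xi)=\int(e^{i\xi\cdot w}-1)\mu(w)\,dw$, its Fourier transform is
$$\hat U=e^{-\tau}(e^{\tau\hat\chi}-1)\hat P'=e^{\psi}-e^{-\tau}\hat P'.$$

For $|\xi|\ge1$ we have $|\hat\chi|\le1-c$, so $|\hat U|\le\tau e^{-c\tau}|\hat\chi|$. The function $|\hat\chi|$ is integrable and independent of $\mathbf e$. This region therefore contributes $O(\sigma e^{-c\sigma})$ to the inversion integral.

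For $|\xi|\le1$ we have $\hat U=e^\psi+O(e^{-\tau})$, and
$$|e^{\psi(\xi)}|\le e^{-\tau(1-|\hat\chi(\xi)|)}\le e^{-c\sigma|\xi|^2}.$$
With $\xi=\zeta/\sqrt\sigma$, Taylor's formula gives
$$\psi(\xi)-i\xi\cdot z=-\tfrac12\zeta\cdot\Xi\zeta+O(|\zeta|^3\sigma^{-1/2}).$$
Fourier inversion and dominated convergence now yield, uniformly as $\sigma\to\infty$,
$$\sigma^{d/2}\,\Pi_\mu(z)=(2\pi)^{-d/2}(\det\Xi)^{-1/2}+o(1).$$

So there is $N_0$ such that, for $N\ge N_0$,
$$\Pi_\gamma(x)\asymp s^{-(d+1)/2}\sigma^{-d/2}\asymp|x|^{-(d+1)/2}(|x|/\ell)^{1/2},$$
by (23). Since $F(\theta)=\inf F$, identity (17) proves (4) for $N\ge N_0$. Section 5.2, applied with this $N_0$, covers the remaining range. ∎

## 6. Explicit formulas

**Proof of Corollary D.** Apply Theorem C with $\varphi(r)=r^\rho$. Then $|x|/\ell=N^{1/(1+\rho)}$. Write $|\theta|=m-1/s$, now with $s\ge1/m$.

(i) By (20) and (21) with $j=0$, we have $L(\theta)\asymp s^\rho$ for $s\ge s_0$. For $s\le s_0$ this holds by compactness. Hence, for $R$ large,
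$$m|x|+\inf F\asymp\inf_{s\ge1/m}\big(|x|/s+ts^\rho\big)\asymp N^{1/(1+\rho)}.$$
Now apply (4).

(ii) Laplace's method gives, for $u$ bounded below,
$$\int_{S^{d-1}}e^{-u(1-\omega\cdot \mathbf e)}\,d\omega=(2\pi/u)^{(d-1)/2}(1+O(1/u)).$$
So the integral in (5) equals $c_*\log|x|+O(1)$.

(iii) For $0<\rho<1$, the same expansion gives, uniformly in the direction of $\theta$,
$$L(\theta)=c_*\Gamma(\rho)s^\rho+O(1).\tag{24}$$
For $R$ large, the minimiser of $|x|/s+tc_*\Gamma(\rho)s^\rho$ over $s>0$ exceeds $1/m$. Therefore
$$\inf F=-m|x|+\frac{1+\rho}\rho\big(c_*\Gamma(1+\rho)N\big)^{1/(1+\rho)}+O(1).$$
Substituting this into (4) gives the claim. ∎

**Lamperti stable processes.** The isotropic processes of [CPP] have
$$g(x)=A_0|x|^{1-d}e^{\beta|x|}(e^{|x|}-1)^{-1-\alpha},\qquad0<\alpha<2,\ \beta<1+\alpha .$$
Thus $m=1+\alpha-\beta$ and $\rho=(3-d)/2$. For $d\ge4$, [KS17] applies. For $d=3$, Corollary D(ii) applies, and for $d=2$, Corollary D(iii) applies. For $d=1$, direct integration gives (24) with $\rho=1$, so the formula in (iii) remains valid. For $t\le T$ and large $|x|$ it reads
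$$p_t(x)\asymp t\,(1+t|x|)^{-3/4}\exp\big(-m|x|+2\sqrt{A_0t|x|}\big).$$

**Proof of Corollary E.** For $r\le1$ we have $H(r)\asymp r^{-2}/\log(1+1/r)$, so (S) holds. As in Section 4, (R$_\infty$) makes $g$ bounded outside $B$, so (R$_0$) holds too. Direct integration gives $h^2\asymp t/\lambda_t$, $\eta\asymp1/\lambda_t$ and
$$\Sigma_t=t|B|\int_0^h\frac{dr}{r\log^2(1+1/r)}\;I=\frac{2|B|t}{\lambda_t}\Big(1+O\Big(\frac{\log\lambda_t}{\lambda_t}\Big)\Big)I .$$
Use (13) with $z=x/h$. If $|z|^4\le\lambda_t$, replacing $\Sigma_t$ by its leading term changes the exponent by $O(1)$. If $|z|^4>\lambda_t$, both versions of the Gaussian factor are at most
$$e^{-c|z|^2}\le C|z|^{-4-\kappa}\le C\eta|z|^{-\kappa}\le C(1\wedge G(z)),$$
by (12). So both are absorbed by the second term. ∎

## References

[BK] M. Baraniewicz, K. Kaleta, *Exponential densities and compound Poisson measures*, arXiv:2206.02258.

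[BKKL] J. Bae, J. Kang, P. Kim, J. Lee, *Heat kernel estimates for symmetric jump processes with mixed polynomial growths*, Ann. Probab. 47 (2019); arXiv:1804.06918.

[CPP] M. E. Caballero, J. C. Pardo, J. L. Pérez, *On Lamperti stable processes*, Probab. Math. Statist. 30 (2010).

[GS20] T. Grzywny, K. Szczypkowski, *Lévy processes: concentration function and heat kernel bounds*, Bernoulli 26 (2020); arXiv:1907.00778.

[GS21] T. Grzywny, K. Szczypkowski, *Estimates of heat kernels of non-symmetric Lévy processes*, Forum Math. 33 (2021); arXiv:1710.07793.

[KS17] K. Kaleta, P. Sztonyk, *Small time sharp bounds for kernels of convolution semigroups*, J. Anal. Math. 132 (2017); arXiv:1403.0912.

[KS19] K. Kaleta, P. Sztonyk, *Spatial asymptotics at infinity for heat kernels of integro-differential operators*, Trans. Amer. Math. Soc. 371 (2019).

[M] A. Mimica, *Heat kernel estimates for subordinate Brownian motions*, Proc. London Math. Soc. 113 (2016).

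[N] S. V. Nagaev, *Large deviations of sums of independent random variables*, Ann. Probab. 7 (1979).

[Sz] P. Sztonyk, *Estimates of densities for Lévy processes with lower intensity of large jumps*, arXiv:1505.04831.
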